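\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\pp}{\mathcal{P}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\ve}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[The nonlinear Stein theorem in necessary and sufficient form]{Necessary and sufficient conditions for gradient continuity in fully nonlinear equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient form of the nonlinear Stein theorem for the Dirichlet problem $F(x,D^2u)=f$, $u=g$. We introduce a potential built from the torsion functions of Pucci's operator. It bounds the gradient pointwise up to the boundary, and it satisfies a matching lower bound. For each fixed ellipticity ratio, uniform convergence of the potential of $f$ is equivalent to gradient continuity for all right-hand sides dominated by $|f|$. Imposed for every ellipticity ratio on the Hessians of a defining function and of an extension of $g$, the same condition characterizes the $C^1$ domains and the boundary data for which gradient continuity and the Hopf lemma hold. The $L(n,1)$ and Dini conditions of Daskalopoulos--Kuusi--Mingione and Adimurthi--Banerjee are special cases.
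\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the uniformly elliptic Dirichlet problem
\begin{equation}\label{main}
F(x,D^2u)=f\ \text{ in }\Om,\qquad u=g\ \text{ on }\pa\Om .
\end{equation}
We look for conditions on $f$, $g$ and $\pa\Om$ that are not only sufficient but also necessary for $Du$ to be continuous in $\overline\Om$.

The subject begins with Stein's theorem \cite{St}, which implies that $Du$ is continuous when $\Delta u$ lies in the Lorentz space $L(n,1)$. Kuusi and Mingione \cite{KM} obtained the counterpart for the $p$-Laplacian from a pointwise estimate by the Riesz potential. For fully nonlinear equations with small BMO coefficients, Daskalopoulos, Kuusi and Mingione \cite{DKM} proved the interior result. They estimate the gradient by
\begin{equation}\label{dkm}
\tilde{\mathbf I}^f_q(x,R)=\int_0^R\Big(\fint_{B_r(x)}|f|^q\Big)^{1/q}dr,
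\end{equation}
with $q$ slightly smaller than $n$. At the boundary, Ma and Wang \cite{MW} treated the case $q=n$, and Adimurthi and Banerjee \cite{AB} reached the Lorentz endpoint.

\begin{theorem}[\cite{AB}]\label{thmAB}
If $F$ has small BMO coefficients, $f\in L(n,1)$, and $\pa\Om$ and $g$ are $C^{1,\mathrm{Dini}}$, then $Du$ is continuous up to the boundary.
\end{theorem}

Gradient potential estimates have since been obtained for nonlocal and Hessian equations \cite{ZMZ,LMZ}. The hypotheses of Theorem \ref{thmAB} are regarded as optimal, but they are so only within a prescribed scale of conditions, such as rearrangement invariant spaces or moduli of continuity (see \cite{AN} for the boundary). None of the three is necessary. The potential \eqref{dkm} is not the exact one either. For instance, it is infinite for every $q>1$ when $f=|x_1|^{-1}\big(\log(e/|x_1|)\big)^{-3}$, and we shall see that this datum gives uniform $C^1$ estimates. For the values of $p$-superharmonic functions an exact, two-sided estimate is known, due to Kilpel\"ainen and Mal\'y \cite{KiM}. We know of no such result for the gradient in \eqref{main}.

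We supply one. Let $w_{x,r}$ solve $\pp^+(D^2w)=-|f|$ in $\Om\cap B_r(x)$ with zero boundary values, where $\pp^+$ is Pucci's maximal operator. For a small universal $\ve>0$ put
\begin{equation}\label{introP}
\PP^f(x,R)=\int_0^R\Big(r^{-n}\int_{\Om\cap B_r(x)}w_{x,r}^\ve\Big)^{1/\ve}\frac{dr}{r^2}.
\end{equation}
For the Laplacian and interior balls this is equivalent to the truncated Riesz potential. In general it is dominated by \eqref{dkm}. We prove the following.
\begin{itemize}
\item $\PP^f$ bounds $Du$ pointwise up to the boundary. If the potentials of $f$, $D^2g$ and $D^2\rho$ converge uniformly, where $\rho$ is a defining function of $\Om$, then $u\in C^1(\overline\Om)$ (Theorem \ref{thmA}).
\item The interior pointwise estimate is two-sided (Theorem \ref{thmB}).
\item Each of the three conditions is necessary, in the sense made precise in Theorem \ref{thmC}.
\end{itemize}
Thus the three hypotheses of Theorem \ref{thmAB} are instances of one condition, and that condition cannot be weakened.

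Let us describe the proofs. The upper bounds follow Caffarelli's scheme of affine approximation \cite{C}. The uniform approximation used in \cite{AB} is not available, because \eqref{introP} controls $w_{x,r}$ only in $L^\ve$. We instead trap a solution of the homogeneous equation between $u-w_{x,r}$ and $u+w_{x,r}$. Measuring the excess in $L^\ve$ with $\ve<1$ is an idea from \cite{DK}. Absorbing the geometry into the equation through a regularized distance goes back to \cite{L,N}.

The main new step is the interior lower bound. The contributions of different scales do not add up for a nonlinear equation, since the Hessian produced at one scale changes the response to $f$ at all smaller ones. We restrict $f$ to a cone and use Alexandrov's reflection in a hyperplane through its vertex. The odd part of $u$ is then a supersolution in a half ball, and its normal slope is monotone in the scale. The increments of this slope control the Neumann data of $u$ on the side where $f$ vanishes. A Neumann estimate on that side bounds the excess of $u$, and hence the potential, by the sum of the increments.

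Section \ref{s2} collects known facts and defines the potential. The main results are stated in Section \ref{s3}. Section \ref{s4} contains the upper and lower bounds at a point, and Section \ref{s5} completes the proofs.

\section{Preliminaries}\label{s2}

Throughout, $n\ge2$ and $\Om\subset\mathbb R^n$ is a bounded domain with $C^1$ boundary and inner normal $\nu$. We write $d(x)=\operatorname{dist}(x,\pa\Om)$ and $\Om_r(x)=\Om\cap B_r(x)$. We fix $R_\Om$ so that, for every $x_0\in\pa\Om$, the set $\Om_{R_\Om}(x_0)$ is the part of the ball above a $\frac1{100}$-Lipschitz graph over the tangent plane at $x_0$.

\subsection{Fully nonlinear equations}
Let $K\ge1$. For a symmetric matrix $M$ with eigenvalues $\mu_i$, put $|M|=\sum|\mu_i|$ and
\[
\pp^+(M)=\pp_K^+(M)=K\sum_{\mu_i>0}\mu_i+\sum_{\mu_i<0}\mu_i,\qquad \pp^-(M)=-\pp^+(-M).
\]
The operator $\pp^+$ is subadditive and $\pp^-$ is superadditive. We abbreviate $\pp^\pm(D^2v)$ to $\pp^\pm v$. Let $\mathfrak F_K$ be the class of functions $F(x,M)$, measurable in $x$, such that
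\[
F(x,0)=0,\qquad \pp^-(M-N)\le F(x,M)-F(x,N)\le\pp^+(M-N).
\]
Solutions, subsolutions and supersolutions are continuous and are understood in the $L^n$-viscosity sense of \cite{CCKS}. We write $v\in\mathcal S$ if $\pp^-v\le0\le\pp^+v$.

\begin{definition}
$F\in\mathfrak F_K$ satisfies \emph{(H)} if there are $\alpha\in(0,1)$ and $C$ with the following property. For every ball $B_r(x)\subset\Om$ and every bounded solution $h$ of $F(y,D^2h)=0$ in it, there is an affine function $p$ with
\[
|p(x)|+r|Dp|\le C\sup|h|,\qquad |h(y)-p(y)|\le C(|y-x|/r)^{1+\alpha}\sup|h|\quad\text{in }B_r(x).
\]
\end{definition}

By \cite{C,Sw}, (H) holds if $F$ is independent of $x$, and more generally under the small BMO assumption of \cite{DKM,AB}. We use the following known facts.

\begin{itemize}
\item[(F1)] \cite{CC,CCKS,E}. Let $D$ be bounded and satisfy a uniform exterior cone condition, and let $f\in L^n(D)$. The Dirichlet problem for $\pp^\pm v=f$ with continuous boundary values has a unique solution in $C(\overline D)\cap W^{2,n}_{\loc}(D)$. It obeys the comparison principle with sub- and supersolutions, and interior $W^{2,n}$ estimates. It is $C^2$ where $f$ is smooth, and $|D^2v(x)|\le Cr^{-2}\sup_{B_r(x)}|v|$ if $f=0$ in $B_r(x)$.

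\item[(F2)] \cite{CC,CCKS}. There is $\ve_0(n,K)\in(0,1)$ such that $(\fint_{B_r}v^{\ve_0})^{1/\ve_0}\le C\inf_{B_r}v$ whenever $v\ge0$ and $\pp^-v\le0$ in $B_{2r}$. If $\pp^+v\ge-|f|$ in $B_r$, then for every $\ve>0$,
\[
\sup_{B_{3r/4}}v\le C_\ve\Big(\fint_{B_r}v_+^\ve\Big)^{1/\ve}+C_\ve r\|f\|_{L^n(B_r)}.
\]
Functions in $\mathcal S$ that vanish on a Lipschitz portion of the boundary satisfy H\"older estimates up to that portion.

\item[(F3)] Let $v\in\mathcal S$ in $B_r^+=B_r\cap\{y_n>0\}$ vanish on $\{y_n=0\}$. By Krylov's estimate (see \cite{SS}), there are $\alpha_0(n,K)>0$ and $b$ with $r|b|\le C\sup|v|$ and $|v-by_n|\le C(|y|/r)^{1+\alpha_0}\sup|v|$. If $v\ge0$, the Carleson estimate \cite{Ba} and a barrier give $v(y)\le Cv(re_n/2)\,y_n/r$ in $B^+_{r/2}$.

\item[(F4)] (Hopf's lemma.) Let $v\ge0$ and $\pp^-v\le0$ in $B_r^+$, and let $v\ge T$ on a ball of radius $\delta r$ contained in $B^+_{3r/4}$. Then $v\ge c_\delta Ty_n/r$ in $B^+_{r/2}$.

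\item[(F5)] (Perron's method \cite{Ko}.) Let $G\in\mathfrak F_K$. If $\underline v\le\overline v$ are a bounded subsolution and a bounded supersolution of $G(x,D^2v)=0$ in a bounded open set, then there is a solution $h$ with $\underline v\le h\le\overline v$.
\end{itemize}

For $x\in\overline\Om$ we use the quasi-norms
\[
\|v\|_{x,r}=\Big(r^{-n}\int_{\Om_r(x)}|v|^\ve\Big)^{1/\ve},
\]
where $\ve=\ve(n,K)\le\ve_0$ is fixed by the next lemma.

\begin{lemma}\label{wh}
There is $\ve(n,K)\in(0,\ve_0]$ with the following property. Let $x_0\in\pa\Om$ and $8r\le R_\Om$, and let $v\ge0$ satisfy $\pp^-v\le0$ in $\Om_{8r}(x_0)$. Then $\|v\|_{x_0,r}\le C_\delta\,v(y)$ for all $y\in\Om_{4r}(x_0)$ with $d(y)\ge\delta r$.
\end{lemma}

\begin{proof}
Cover $\Om_r(x_0)$ by Whitney balls $B$, with radii $s_B$. Each $B$ is joined to a ball centred at $y$ by a chain of at most $C\log(r/s_B)+C_\delta$ balls. Consecutive balls overlap in a fixed proportion, and their doubles lie in $\Om_{8r}(x_0)$. By (F2),
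\[
\Big(\fint_Bv^{\ve_0}\Big)^{1/\ve_0}\le C_\delta(r/s_B)^\gamma v(y),\qquad \gamma=\gamma(n,K).
\]
The balls with $s_B\approx2^{-j}r$ have total measure at most $C2^{-j}r^n$. Hence $\ve=\min\{\ve_0,1/(2\gamma)\}$ works.
\end{proof}

\subsection{The Pucci potential}
Let $f$ be measurable in $\Om$ and let $x\in\overline\Om$. Let $w_k$ solve $\pp^+w_k=-\min\{|f|,k\}$ in $\Om_r(x)$ with zero boundary values. The sequence increases, and we call its limit $w^f_{x,r}$.

\begin{definition}
We set
\[
a^f(x,r)=r^{-1}\|w^f_{x,r}\|_{x,r},\qquad \PP^f(x,R)=\int_0^Ra^f(x,r)\frac{dr}r .
\]
We say that $f\in\KK_K$ if $\sup_{x\in\overline\Om}\PP^f(x,R)\to0$ as $R\to0$.
\end{definition}

Suppose that $f\in L^n_{\loc}(\Om)$ and $a^f(x,r)<\infty$. By (F2) the $w_k$ are locally bounded, so by (F1) the limit $w=w^f_{x,r}$ lies in $W^{2,n}_{\loc}$ and solves $\pp^+w=-|f|$. The comparison principle gives
\begin{equation}\label{minimal}
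w^f_{x,r}\le v\qquad\text{whenever }v\ge0\text{ and }\pp^+v\le-|f|\text{ in }\Om_r(x).
\end{equation}
It also shows that $a^f$ is increasing and $1$-homogeneous in $|f|$, that $a^{f_1+f_2}\le C(a^{f_1}+a^{f_2})$, and that
\begin{equation}\label{mono}
a^f(x,r)\le(s/r)^{1+n/\ve}a^f(y,s)\qquad\text{if }B_r(x)\subset B_s(y).
\end{equation}
Consequently, for $0<\theta\le1/2$,
\begin{equation}\label{sums}
c_\theta\,\PP^f(x,r)\le\sum_{j\ge0}a^f(x,\theta^jr)\le C\,\PP^f(x,2r).
\end{equation}
If $x_0\in\pa\Om$ is nearest to $x$, then $B_r(x)\subset B_{9r}(x_0)$ for $r\ge d(x)/8$. Hence
\begin{equation}\label{split}
\PP^f(x,R)\le\PP^f\big(x,\min\{R,d(x)/8\}\big)+C\,\PP^f(x_0,9R).
\end{equation}
Comparison with a paraboloid gives
\begin{equation}\label{bounded}
a^f(x,r)\le Cr\sup_{\Om_r(x)}|f|.
\end{equation}

\subsection{Geometric structure}

\begin{definition}
A function $g$ on $\pa\Om$ is \emph{$K$-admissible} if it has an extension in $C^1(\overline\Om)\cap W^{2,n}_{\loc}(\Om)$ with $|D^2g|\in\KK_K$. The domain $\Om$ is \emph{$K$-admissible} if there is $\rho\in C^1(\overline\Om)\cap W^{2,n}_{\loc}(\Om)$ with $|D^2\rho|\in\KK_K$ such that $\rho=0$ and $\pa_\nu\rho>0$ on $\pa\Om$.
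\end{definition}

Constants may depend on $n$, $K$ and the constants in (H). In statements involving $\rho$ they may also depend on $\Om$ and $\rho$.

\section{Main Theorems}\label{s3}

\begin{theorem}\label{thmA}
Let $\Om$ be $K$-admissible and let $F\in\mathfrak F_K$ satisfy \emph{(H)}. Let $f\in L^n_{\loc}(\Om)$ and $g\in C^1(\overline\Om)\cap W^{2,n}_{\loc}(\Om)$, and put $\Phi=|f|+|D^2g|$. There are constants $R_0,C$ such that the following holds.
\begin{enumerate}
\item[(i)] Let $x\in\Om$ and $R\le R_0$. Let $u\in C(\overline{\Om_R(x)})$ solve $F(y,D^2u)=f$ in $\Om_R(x)$, with $u=g$ on $\pa\Om\cap B_R(x)$. If $\PP^\Phi(x,R)<\infty$, then $u$ is differentiable at $x$ and
\begin{equation}\label{pointwise}
|Du(x)|\le C\Big(\PP^\Phi(x,R)+R^{-1}\|u-g\|_{x,R}+\sup|Dg|\Big).
\end{equation}
\item[(ii)] If $\Phi\in\KK_K$, every solution $u\in C(\overline\Om)$ of \eqref{main} belongs to $C^1(\overline\Om)$. The bound and the modulus of continuity of $Du$ depend on $u,f,g$ only through $\sup|u|$, the $C^1$ norm of $g$, the modulus of continuity of $Dg$, and the function $R\mapsto\sup_x\PP^\Phi(x,R)$.
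\end{enumerate}
\end{theorem}

The next theorem says that the potential is the exact size of the gradient. We write $|Du|(x)=\limsup_{y\to x}|u(y)-u(x)|/|y-x|$.

\begin{theorem}\label{thmB}
Let $B_{2R}(x)\subset\Om$ and $f\in L^n(\Om)$. For a measurable set $S$, let $u_S$ solve $\pp^+u_S=-|f|\chi_S$ in $B_R(x)$ with zero boundary values. Then, with $C=C(n,K)$,
\[
C^{-1}\PP^f(x,R)\le\sup_S\Big(|Du_S|(x)+R^{-1}\|u_S\|_{x,R}\Big)\le C\,\PP^f(x,2R).
\]
\end{theorem}

The hypotheses of Theorem \ref{thmA}(ii) are necessary in the following sense. Fix a nonzero $\phi\in C_c^\infty(\Om)$ with $\phi\ge0$.

\begin{theorem}\label{thmC}
\begin{enumerate}
\item[(i)] Fix $K$. Let $\Om$ be $K$-admissible and let $f\in L^n(\Om)$. The following are equivalent.
\begin{enumerate}
\item[(a)] $f\in\KK_K$.
\item[(b)] For every $F\in\mathfrak F_K$ satisfying \emph{(H)} and every $\tilde f$ with $|\tilde f|\le|f|$, the solutions of $F(x,D^2u)=\tilde f$ that vanish on $\pa\Om$ belong to $C^1(\overline\Om)$.
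\item[(c)] For every measurable $S$, the solution of $\pp^+_Ku=-|f|\chi_S$ that vanishes on $\pa\Om$ belongs to $C^1(\overline\Om)$.
\end{enumerate}
\item[(ii)] $\Om$ is $K$-admissible for every $K$ if and only if, for every $K$, the solutions of $\pp_K^\pm u=-\phi$ that vanish on $\pa\Om$ belong to $C^1(\overline\Om)$ and satisfy $\pa_\nu u>0$ on $\pa\Om$.
\item[(iii)] Let $\Om$ be as in \emph{(ii)}. A function $g\in C(\pa\Om)$ is $K$-admissible for every $K$ if and only if, for every $K$, the solutions of $\pp_K^\pm u=0$ with boundary values $g$ belong to $C^1(\overline\Om)$.
\end{enumerate}
\end{theorem}

The conditions can be checked in concrete cases.

\begin{corollary}\label{cor}
For every $K$ the following hold.
\begin{enumerate}
\item[(i)] $L(n,1)\subset\KK_K$. In particular $\rho$ and $g$ may be any $C^1(\overline\Om)$ functions with second derivatives in $L(n,1)$.
\item[(ii)] If $\pa\Om$ is $C^{1,\mathrm{Dini}}$, then $\Om$ and all $g\in C^{1,\mathrm{Dini}}(\pa\Om)$ are $K$-admissible. Moreover $\omega(d)/d\in\KK_K$ for every concave Dini modulus $\omega$.
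\item[(iii)] If $|f(x)|\le\varphi(x_1)$, then
\[
\PP^f(x,R)\le C\int\varphi(t)\log_+\frac R{|t-x_1|}\,dt .
\]
\end{enumerate}
\end{corollary}

Parts (i) and (ii) recover the gradient continuity in Theorem \ref{thmAB}. Part (i) also admits domains and boundary values that are not $C^{1,\mathrm{Dini}}$; compare the Lorentz condition on the curvature in \cite{CM}. Part (iii) shows that $|x_1|^{-1}(\log(e/|x_1|))^{-3}\chi_{\{|x_1|<1\}}\in\KK_K$. Near $\{x_1=0\}$ this function lies in no $L^q$ with $q>1$. Nevertheless, by Theorem \ref{thmA}(ii), a bounded family of solutions with its truncations as right-hand sides is precompact in $C^1(\overline\Om)$.

\begin{remark}
As in the linear theory, a single $f$ may produce a continuous gradient through cancellation. This is why Theorem \ref{thmC}(i) concerns all data dominated by $|f|$. That part keeps $K$ fixed, whereas the proof of (ii) and (iii) passes from $2K$ to $K$. For $K>1$ we have no closed formula for $a^f$.
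\end{remark}

\section{Some useful Lemmas}\label{s4}

We shall use the following elementary fact. If $e_j,a_j\ge0$ and $e_{j+1}\le\frac12e_j+a_j$, then
\begin{equation}\label{rec}
\sum_{j\ge J}e_j\le2^{1+I-J}e_I+2\sum_{j\ge I}a_j\qquad(0\le I\le J).
\end{equation}

\subsection{Replacement Lemma}

\begin{lemma}\label{repl}
Let $G\in\mathfrak F_K$, $x\in\overline\Om$, $f\in L^n_{\loc}(\Om)$ and $a^f(x,r)<\infty$. Let $v\in C(\overline{\Om_r(x)})$ solve $G(y,D^2v)=f$ in $\Om_r(x)$ and vanish on the possibly empty set $\pa\Om\cap B_r(x)$. Then there is a solution $h$ of $G(y,D^2h)=0$ in $\Om_{r/2}(x)$ that vanishes continuously on $\pa\Om\cap B_{r/2}(x)$ and satisfies
\[
|h|\le C\|v\|_{x,r},\qquad|v-h|\le w^f_{x,r}.
\]
\end{lemma}

\begin{proof}
Put $w=w^f_{x,r}\in W^{2,n}_{\loc}$. In the viscosity sense,
\[
G(y,D^2(v-w))\ge f-\pp^+w\ge0,\qquad G(y,D^2(v+w))\le f+\pp^+w\le0.
\]
The functions $(v-w)_+$ and $(v+w)_-$ are bounded by $|v|$. Extended by zero, they are therefore continuous subsolutions of $\pp^+=0$ in $B_r(x)$. By (F2) both are at most $N=C\|v\|_{x,r}$ in $B_{3r/4}(x)$.

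Choose a continuous $\chi$ with $0\le\chi\le1$, $\chi=0$ on $B_{r/2}(x)$ and $\chi=1$ on $\pa B_{3r/4}(x)$. Let $\psi$ solve $\pp^+\psi=0$ in $\Om_{3r/4}(x)$ with boundary values $N\chi$. By comparison, $v-w\le\psi$ and $v+w\ge-\psi$. Hence
\[
\max\{v-w,-\psi\}\le\min\{v+w,\psi\}.
\]
The left side is a bounded subsolution of $G=0$ and the right side is a bounded supersolution. The solution between them given by (F5) has the required properties.
\end{proof}

\subsection{Approximation by affine functions}

\begin{lemma}\label{int}
Let $F$ satisfy \emph{(H)}, let $B_R(x)\subset\Om$, and let $u\in C(\overline{B_R(x)})$ solve $F(y,D^2u)=f\in L^n_{\loc}(\Om)$. Suppose that $\PP^f(x,R)<\infty$. Then $u$ is differentiable at $x$. Let $L_x$ be its tangent plane, let $\ell$ be any affine function, and put $E=R^{-1}\|u-\ell\|_{x,R}+\PP^f(x,R)$. Then, for some $\beta>0$ and all $0<r\le s\le R/2$,
\begin{equation}\label{intest}
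|Du(x)-D\ell|\le CE,\qquad r^{-1}\|u-L_x\|_{x,r}\le C(r/s)^\beta E+C\,\PP^f(x,s).
\end{equation}
\end{lemma}

\begin{proof}
Let $r_j=\theta^jR/2$ with $\theta\le1/4$, and let $\ell_0=\ell$. Given $\ell_j$, put $e_j=r_j^{-1}\|u-\ell_j\|_{x,r_j}$. Apply Lemma \ref{repl} to $u-\ell_j$ in $B_{r_j}(x)$, and apply (H) to the resulting $h$. We obtain an affine $p$ with $|p(x)|+r_j|Dp|\le Cr_je_j$ such that
\[
|u-\ell_j-p|\le C\theta^{1+\alpha}r_je_j+w^f_{x,r_j}\qquad\text{in }B_{r_{j+1}}(x).
\]
Put $\ell_{j+1}=\ell_j+p$. For $\theta$ small and fixed, this gives $e_{j+1}\le\frac12e_j+Ca^f(x,r_j)$.

By \eqref{rec} and \eqref{sums}, $\sum e_j\le CE$. Hence $\ell_j$ converges to an affine function $L_x$, with $|DL_x-D\ell|\le CE$ and
\[
\|u-L_x\|_{x,r_J}\le Cr_J\sum_{j\ge J}e_j .
\]
The second estimate in \eqref{intest} follows from \eqref{rec} with $r_J\approx r$, $r_I\approx s$ and $\theta^\beta=1/2$. Finally, (F2) gives
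\[
\sup_{B_{r/2}(x)}|u-L_x|\le C\|u-L_x\|_{x,r}+Cr\|f\|_{L^n(B_r(x))}=o(r),
\]
so $L_x$ is the tangent plane of $u$ at $x$.
\end{proof}

At the boundary, multiples of $\rho$ take the place of affine functions.

\begin{lemma}\label{bdry}
Let $\Om$ be $K$-admissible and let $F\in\mathfrak F_K$. Let $f,g,\Phi$ be as in Theorem \ref{thmA}. There are $\theta\in(0,1/4)$ and $R_0>0$ with the following property. Let $x_0\in\pa\Om$, $r_0\le R_0$ and $r_j=\theta^jr_0$. Let $u\in C(\overline{\Om_{r_0}(x_0)})$ solve $F(y,D^2u)=f$, with $u=g$ on $\pa\Om\cap B_{r_0}(x_0)$, and let $a^\Phi(x_0,r_0)<\infty$. Then there are numbers $b_j$, with $b_0=0$, such that $e_j=r_j^{-1}\|u-g-b_j\rho\|_{x_0,r_j}$ satisfies
\begin{equation}\label{bstep}
|b_{j+1}-b_j|\le Ce_j,\qquad e_{j+1}\le\tfrac12e_j+Ca^\Phi(x_0,r_j)+C|b_j|\,a^{|D^2\rho|}(x_0,r_j).
\end{equation}
Moreover, for every $J$,
\begin{equation}\label{bsum}
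\sum_{j\le J}e_j+\max_{j\le J}|b_j|\le C\Big(e_0+\sum_{j<J}a^\Phi(x_0,r_j)\Big).
\end{equation}
\end{lemma}

\begin{proof}
We first claim that there is $C_*$ with the following property, for each $\theta<1/4$ and all $r$ small enough in terms of $\theta$. If $h\in\mathcal S$ in $\Om_{r/2}(x_0)$, $h=0$ on $\pa\Om\cap B_{r/2}(x_0)$ and $|h|\le r$, then
\begin{equation}\label{flat}
|h-b\rho|\le C_*\theta^{1+\alpha_0}r\quad\text{in }\Om_{\theta r}(x_0)\qquad\text{for some }|b|\le C_* .
\end{equation}
Suppose not, and take counterexamples with $r\to0$ and convergent centres. Rotate so that $\nu(x_0)=e_n$, extend $h$ by zero, and consider $r^{-1}h(x_0+ry)$. By (F2), a subsequence converges locally uniformly in $B_{1/2}$. The limit belongs to $\mathcal S$ in $B^+_{1/2}$ and vanishes on $\{y_n\le0\}$. Meanwhile $r^{-1}\rho(x_0+ry)$ converges to $\mu y_n$, with $\mu\ge\min_{\pa\Om}\pa_\nu\rho>0$. Now (F3) yields \eqref{flat} for the terms far along the sequence, provided $C_*$ is large enough independently of $\theta$. This is a contradiction.

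Given $b_j$, put $\psi=g+b_j\rho$ and $G(y,M)=F(y,M+D^2\psi)-F(y,D^2\psi)$. Then $G\in\mathfrak F_K$, and $v=u-\psi$ solves $G(y,D^2v)=\tilde f$ with $|\tilde f|\le K\Phi+K|b_j||D^2\rho|$. Apply Lemma \ref{repl} to $v$, and then \eqref{flat} to the resulting $h$, which belongs to $\mathcal S$. We obtain $b$ with $|b|\le Ce_j$ and
\[
|v-b\rho|\le C\theta^{1+\alpha_0}r_je_j+w^{\tilde f}_{x_0,r_j}\qquad\text{in }\Om_{r_{j+1}}(x_0).
\]
Put $b_{j+1}=b_j+b$. Choosing first $\theta$ and then $R_0$ small gives \eqref{bstep}.

Summing \eqref{bstep} bounds the left side of \eqref{bsum} by its right side plus $C\,\PP^{|D^2\rho|}(x_0,2R_0)\max_{j\le J}|b_j|$. Since $|D^2\rho|\in\KK_K$, this last term is absorbed when $R_0$ is small.
\end{proof}

\subsection{Lower bound in the interior}
For a unit vector $e$ let $\Gamma_e=\{y:y\cdot e>|y|/2\}$. Finitely many of these cones cover $\mathbb R^n\setminus\{0\}$, and we fix such a family.

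\begin{lemma}\label{cone}
Let $B_R\subset\Om$, $f\in L^n(B_R)$ and $\Gamma=\Gamma_{e_n}$. Let $u\in C(\overline{B_R})$ solve $\pp^+u=-|f|\chi_\Gamma$ in $B_R$. Put
\[
z(y)=u(y',y_n)-u(y',-y_n),\qquad r_j=2^{-j}R,\qquad m_j=\inf_{B^+_{r_j}}\frac z{y_n},\qquad m_\infty=\lim_{j\to\infty}m_j .
\]
Then, with $C=C(n,K)$,
\[
\PP^{f\chi_\Gamma}(0,R/8)\le C\big(R^{-1}\|u\|_{0,R}+|m_0|+|m_\infty|\big).
\]
\end{lemma}

\begin{proof}
By scaling let $R=1$. We may assume that $m_0$ and $m_\infty$ are finite. The sequence $m_j$ increases, and we put $Z_j=m_{j+1}-m_j\ge0$. By (F1), $u\in W^{2,n}_{\loc}$, and $u$ is $C^2$ outside $\overline\Gamma$. The reflection of $u$ solves $\pp^+=0$ in $B_1^+$. Therefore
\begin{equation}\label{zeq}
\pp^-z\le0\ \text{ in }B_1^+,\qquad z\in\mathcal S\ \text{ in }B_1^+\setminus\overline\Gamma .
\end{equation}

\emph{Step 1: the normal derivative on $\{y_n=0\}$.} Let $y\in\{y_n=0\}$ with $r_{k+2}\le|y|\le r_{k+1}$. We claim that
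\begin{equation}\label{neu}
m_k\le2\pa_nu(y)\le m_k+CZ_k .
\end{equation}
The function $\zeta=z-m_ky_n$ is nonnegative in $B^+_{r_k}$, and $\pa_n\zeta(y)=2\pa_nu(y)-m_k$. This gives the first inequality.

Let $s=r_{k+4}$ and $\bar y=y+\frac s2e_n$. The half ball $B_s^+(y)$ does not meet $\overline\Gamma$. Hence (F3) gives $\pa_n\zeta(y)\le C\zeta(\bar y)/r_k$, and Harnack's inequality gives $\zeta\ge c\zeta(\bar y)$ on $B_{s/4}(\bar y)$. By \eqref{zeq} and (F4), $\zeta\ge c\zeta(\bar y)y_n/r_k$ in $B^+_{r_{k+1}}$. Thus $Z_k\ge c\zeta(\bar y)/r_k$, which proves \eqref{neu}.

Put $\kappa=1/(2K)$ and, for $j\ge1$,
\[
Y_j=\sum_{i\ge j-1}2^{-\kappa(i-j)}Z_i,\qquad\text{so that}\qquad\sum_{j\ge1}Y_j\le C(m_\infty-m_0).
\]
Let $y\in\{y_n=0\}$ with $0<|y|\le r_j$. The index $k$ in \eqref{neu} can be taken with $k\ge j-1$, and then
\begin{equation}\label{neu2}
|2\pa_nu(y)-m_j|\le C\sum_{i=j-1}^kZ_i\le CY_j\,(r_j/|y|)^\kappa .
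\end{equation}

\emph{Step 2: the even extension of the lower half is almost a solution.} For $j\ge1$ define
\[
V_j(y)=u(y',-|y_n|)+\tfrac12m_j|y_n| .
\]
It is a classical solution of $\pp^+=0$ away from $\{y_n=0\}$. On that hyperplane, away from the origin, its one-sided normal derivatives are $\pm(\pa_nu-m_j/2)$. Let $h_j$ solve $\pp^+h_j=0$ in $B_{r_j}$ with boundary values $V_j$. Then $h_j$ is $C^2$ and even in $y_n$. We claim that
\begin{equation}\label{close}
|V_j-h_j|\le Cr_jY_j\qquad\text{in }B_{r_j}.
\end{equation}

Consider
\[
\Psi(y)=2-|y|^{1-\kappa}-\tau|y_n||y|^{-\kappa}.
\]
We have
\[
\pp^+(-|y|^{1-\kappa})=(1-\kappa)(K\kappa-n+1)|y|^{-1-\kappa}\le-\tfrac14|y|^{-1-\kappa}.
\]
So for a small $\tau=\tau(n,K)\in(0,1)$ we have $\pp^+\Psi<0$ away from $\{y_n=0\}$, and $0\le\Psi\le2$ in $B_1$. Let $\Psi_j=\Psi(\cdot/r_j)$ and let $t>C_1r_jY_j$. Each of the two functions
\[
\pm(V_j-h_j)+t\Psi_j
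\]
is nonnegative on $\pa B_{r_j}$. Neither has an interior minimum, for the following reasons.
\begin{itemize}
\item Away from the hyperplane, a minimum together with $\pp^+V_j=\pp^+h_j=0$ and subadditivity would give $\pp^+\Psi_j\ge0$.
\item On the hyperplane and away from the origin, $t\Psi_j$ has slope $-t\tau r_j^{-1}(r_j/|y|)^\kappa$ in both directions $\pm e_n$. For $C_1$ large, \eqref{neu2} shows that the function strictly decreases in both directions.
\item At the origin, $W^{2,n}\subset C^{0,1-\kappa/2}$ shows that $V_j-h_j$ varies by $o(|y|^{1-\kappa})$. So the origin is a strict local maximum.
\end{itemize}
Hence $|V_j-h_j|\le2t$, and \eqref{close} follows.

\emph{Step 3: the excess is summable.} Let $E_j=r_j^{-1}\min_p\sup_{B_{r_j}}|V_j-p|$, where $p$ ranges over the affine functions independent of $y_n$. For the minimizing $p$, the maximum principle gives $|h_j-p|\le r_jE_j$. Apply (H) for $\pp^+$ to $h_j-p$, noting that the tangent plane of $h_j$ at $0$ is independent of $y_n$. Using \eqref{close} and $m_{j+N}-m_j\le C_NY_j$, we get
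\[
E_{j+N}\le C2^{-N\alpha}E_j+C_NY_j\le\tfrac12E_j+C_NY_j
\]
for a fixed large $N$. Next, (F2) applied to $\pm h_1$, together with \eqref{close} for $j=1$, gives $E_2\le C(\|u\|_{0,1}+|m_0|+|m_\infty|)$. By \eqref{rec},
\begin{equation}\label{Esum}
\sum_{i\ge0}E_{2+iN}\le C\big(\|u\|_{0,1}+|m_0|+|m_\infty|\big).
\end{equation}

\emph{Step 4: the excess bounds the potential.} In $B_{r_j}$ we have $u-\frac12m_jy_n\ge V_j$. Indeed, equality holds for $y_n\le0$, and for $y_n>0$ this is the inequality $z\ge m_jy_n$. With the minimizing $p$, the function
\[
v=u-\tfrac12m_jy_n-p+r_jE_j
\]
is therefore nonnegative in $B_{r_j}$. It solves $\pp^+v=-|f|\chi_\Gamma$, and $v(0)\le2r_jE_j$. By \eqref{minimal} and (F2),
\[
a^{f\chi_\Gamma}(0,r_{j+1})\le r_{j+1}^{-1}\|v\|_{0,r_{j+1}}\le Cr_j^{-1}v(0)\le CE_j .
\]
The lemma follows from \eqref{sums} and \eqref{Esum}.
\end{proof}

\subsection{Lower bound at the boundary}

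\begin{definition}
Let $x_0\in\pa\Om$, $R\le R_\Om$ and $0<\eta\le1/4$. An \emph{$\eta$-barrier} in $\Om_R(x_0)$ is a function $h\in W^{2,n}_{\loc}(\Om_R(x_0))$ that vanishes continuously on $\pa\Om\cap B_R(x_0)$ and satisfies $\pp^-h\ge0$ and $|Dh-\nu(x_0)|\le\eta$ almost everywhere.

We say that $\Om$ \emph{has barriers} if for each $\eta$ there is $R$ such that an $\eta$-barrier exists in $\Om_R(x_0)$ for every $x_0\in\pa\Om$.
\end{definition}

Integrating along segments shows that a barrier satisfies $d/2\le h\le2d$ in $\Om_{R/2}(x_0)$.

\begin{lemma}\label{hopf}
Let $h$ be an $\eta$-barrier in $\Om_R(x_0)$ and let $16r\le R$. If $v\ge0$ and $\pp^-v\le0$ in $\Om_{8r}(x_0)$, then
\[
v\ge c\,r^{-1}\|v\|_{x_0,r}\,h\qquad\text{in }\Om_r(x_0).
\]
\end{lemma}

\begin{proof}
Let $A=4nK$, and fix $\delta\le1/4$ with $2\delta+4A\delta^2\le1$. By Lemma \ref{wh}, $v\ge T:=c\|v\|_{x_0,r}$ on $\Om_{4r}(x_0)\cap\{d\ge\delta r\}$. This settles the points with $d\ge\delta r$.

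Let $y\in\Om_r(x_0)$ with $d(y)<\delta r$, and let $x_1\in\pa\Om$ be nearest to $y$. In $D=\Om_r(x_1)\cap\{d<\delta r\}$ consider
\[
\psi=h+\frac{Ah^2}r-\frac{|\cdot-x_1|^2}r .
\]
Then
\[
\pp^-\psi\ge\Big(1+\frac{2Ah}r\Big)\pp^-h+\frac{2A|Dh|^2-2nK}r\ge0 .
\]
Moreover $\psi\le r$ in $D$, and $\psi\le0$ on the part of $\pa D$ that lies in $\pa\Om\cup\pa B_r(x_1)$. By comparison, $v\ge T\psi/r$ in $D$. Finally, $\psi(y)\ge h(y)-\delta d(y)\ge h(y)/2$.
\end{proof}

\begin{lemma}\label{blow}
Suppose that $\Om$ has barriers. Let $v\in C^1(\overline\Om)\cap W^{2,n}_{\loc}(\Om)$ vanish on $\pa\Om$ and satisfy $\pp^+v\le-|f|$ in $\Om$. Then $\sup_{x_0\in\pa\Om}\PP^f(x_0,R)\to0$ as $R\to0$.
\end{lemma}

\begin{proof}
By the minimum principle, $v\ge0$. Let $h$ be an $\eta$-barrier in $\Om_R(x_0)$. Put $r_j=8^{-j}R/2$ and $m_j=\inf_{\Om_{r_j}(x_0)}v/h\ge0$. In $\Om_{r_j}(x_0)$ the function $v-m_jh$ is nonnegative, and
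\[
\pp^+(v-m_jh)\le\pp^+v-m_j\pp^-h\le-|f| .
\]
By Lemma \ref{hopf} and \eqref{minimal},
\[
m_{j+1}-m_j\ge c\,r_{j+1}^{-1}\|v-m_jh\|_{x_0,r_{j+1}}\ge c\,a^f(x_0,r_{j+1}).
\]
Summing over $j$ gives $\PP^f(x_0,R/16)\le C\osc_{\Om_{R/2}(x_0)}(v/h)$. Integrate $Dv$ and $Dh$ from the boundary along segments parallel to $\nu(x_0)$. This bounds the oscillation by
\[
C\Big(\eta\sup|Dv|+\osc_{\Om_R(x_0)}Dv\Big).
\]
The bound is uniformly small if first $\eta$ and then $R$ are small.
\end{proof}

\section{Proof of the Main Theorems}\label{s5}

\subsection{Proof of Theorem \ref{thmA}}
(i) Write $d=d(x)$. If $d\ge R/16$, apply Lemma \ref{int} in $B_{R/16}(x)$ with $\ell\equiv g(x)$.

Otherwise let $x_0\in\pa\Om$ be nearest to $x$, and apply Lemma \ref{bdry} with $r_0=R/4$. Let $J$ be the largest index with $r_J\ge2d$. For $j\le J$ we have $B_{r_j}(x_0)\subset B_{2r_j}(x)$. So \eqref{mono}, \eqref{sums} and \eqref{bsum} give
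\[
e_J+|b_J|\le C\big(R^{-1}\|u-g\|_{x,R}+\PP^\Phi(x,R)\big).
\]
Since $B_d(x)\subset\Om_{r_J}(x_0)$ and $r_J\le Cd$,
\[
d^{-1}\|u-g(x)\|_{x,d}\le C\big(e_J+|b_J|+\sup|Dg|\big).
\]
Lemma \ref{int} in $B_d(x)$ now yields \eqref{pointwise}.

(ii) Put $\Pi(r)=\sup_x\PP^{\Phi+|D^2\rho|}(x,r)$, so that $\Pi(r)\to0$ as $r\to0$. Fix $r_0\le R_0$ with $\Pi(2r_0)\le1$. By (i), $u$ is differentiable in $\Om$ and $Du$ is bounded. Below, $\sigma$ denotes moduli of continuity that depend only on the quantities listed in the theorem.

Apply Lemma \ref{bdry} at $x_0\in\pa\Om$. By \eqref{bsum}, the $b_j$ and $e_j$ are bounded uniformly in $x_0$. Then \eqref{bstep} and \eqref{rec}, with $I=\lfloor J/2\rfloor$, show that $\sum_{j\ge J}e_j\to0$ uniformly in $x_0$. So $b_j$ converges uniformly to a limit $b(x_0)$. Let $L_{x_0}$ be the first order Taylor polynomial of $g+b(x_0)\rho$ at $x_0$. Then
\begin{equation}\label{e1}
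\|u-L_{x_0}\|_{x_0,r}\le r\sigma(r).
\end{equation}
Let $x\in\Om$ be close to the boundary and let $x_0$ be nearest to it. Lemma \ref{int} in $B_{d(x)}(x)$, with $\ell=L_{x_0}$, gives
\begin{equation}\label{e2}
|Du(x)-DL_{x_0}|\le C\sigma(2d(x))+C\Pi(d(x)).
\end{equation}
For each $d_0>0$, the second estimate in \eqref{intest} with $s=\sqrt r$ gives, for small $r$,
\begin{equation}\label{e3}
\|u-L_x\|_{x,r}\le r\sigma_{d_0}(r)\qquad\text{if }d(x)\ge d_0 .
\end{equation}
Let $x,y\in\overline\Om$ with $r=|x-y|$ small. The set $\Om_r(x)$ contains a ball of radius $r/4$. Hence
\[
|DL_x-DL_y|\le Cr^{-1}\|L_x-L_y\|_{x,r}\le Cr^{-1}\big(\|u-L_x\|_{x,r}+\|u-L_y\|_{y,2r}\big).
\]
By \eqref{e1} and \eqref{e3}, the map $x\mapsto DL_x$ has a modulus of continuity on $\pa\Om$ and on each set $\{d\ge d_0\}$. Together with \eqref{e2}, this gives a modulus of continuity on $\overline\Om$. \qed

\subsection{Proof of Theorem \ref{thmB}}
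We have $0\le u_S\le w^f_{x,R}$, so $R^{-1}\|u_S\|_{x,R}\le a^f(x,R)\le C\,\PP^f(x,2R)$. The upper bound then follows from Lemma \ref{int}.

For the lower bound let $x=0$, and let $Q$ denote the supremum. The choice $S=B_R$ gives $a^f(0,R)\le Q$. Next take $S=\Gamma_e$ and apply Lemma \ref{cone} to $u_S$, after a rotation. The function $z$ vanishes on $\pa B_R^+$, so $z\ge0$ by \eqref{zeq}. Hence
\[
0\le m_0\le m_\infty\le2|Du_S|(0),
\]
and $\PP^{f\chi_{\Gamma_e}}(0,R/8)\le CQ$. Summing over the finite family of cones and using \eqref{mono},
\[
\PP^f(0,R)\le\PP^f(0,R/8)+Ca^f(0,R)\le CQ.\eqno\qed
\]

\subsection{Proof of Theorem \ref{thmC}}
We first show that \emph{a $K$-admissible domain has barriers}. Let $x_0\in\pa\Om$, let $R$ be small, and let $w=w^{|D^2\rho|}_{x_0,4R}$. Apply \eqref{pointwise}, with $F=\pp^+$ and $g=0$, to the functions $w_k$ that define $w$. This gives
\[
|Dw_k|\le C\sup_x\PP^{|D^2\rho|}(x,8R)\qquad\text{in }\Om_{2R}(x_0).
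\]
Therefore $w$ obeys the same gradient bound and vanishes on $\pa\Om\cap B_R(x_0)$. Also
\[
\pp^-(\rho-Kw)\ge-K|D^2\rho|-K\pp^+w=0.
\]
Thus $(\rho-Kw)/|D\rho(x_0)|$ is an $\eta$-barrier in $\Om_R(x_0)$ once $R$ is small, uniformly in $x_0$.

\medskip
\emph{Proof of (i).} Theorem \ref{thmA} gives (a)$\Rightarrow$(b), and (b)$\Rightarrow$(c) is trivial. Assume (c), and let $u_S$ now denote the solutions in $\Om$.

Lemma \ref{blow}, applied to $u_\Om$, shows that $\PP^f(x_0,R)\to0$ uniformly on $\pa\Om$. Next, suppose that $S$ coincides with $x+\Gamma_e$ in a ball $B_{8s}(x)\subset\Om$. Apply Lemma \ref{cone} to $u_S$ minus its tangent plane at $x$. We get
\begin{equation}\label{hump}
\PP^{f\chi_{x+\Gamma_e}}(x,s)\le C\osc_{B_{8s}(x)}Du_S .
\end{equation}
In particular $\PP^f(x,d(x)/8)<\infty$ for each $x\in\Om$. Hence $\PP^f(x,R)\to0$ as $R\to0$ at each fixed $x\in\overline\Om$.

Suppose that $f\notin\KK_K$. By \eqref{split} there are $\delta>0$, points $x_k\in\Om$ and radii $R_k\to0$ with
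\[
R_k\le d(x_k)/8,\qquad\PP^f(x_k,R_k)\ge\delta .
\]
We may assume that $x_k\to x_\infty$. Put $t_k=|x_k-x_\infty|$. For $r\ge t_k/32$, \eqref{mono} gives $a^f(x_k,r)\le Ca^f(x_\infty,33r)$. So these radii contribute at most $C\,\PP^f(x_\infty,33R_k)$ to $\PP^f(x_k,R_k)$, and this tends to $0$. Hence, for large $k$, we have $t_k>0$ and
\[
\PP^f(x_k,s_k)\ge\delta/2,\qquad s_k=\min\{R_k,t_k/32\}.
\]
Pass to a subsequence with $t_{k+1}\le t_k/2$. Then the balls $B_{8s_k}(x_k)\subset\Om$ are disjoint. For each $k$ choose $e_k$ from the finite family so that $\PP^{f\chi_{x_k+\Gamma_{e_k}}}(x_k,s_k)\ge c\delta$, and put
\[
S=\bigcup_kB_{8s_k}(x_k)\cap(x_k+\Gamma_{e_k}).
\]
By \eqref{hump}, $\osc_{B_{8s_k}(x_k)}Du_S\ge c\delta$ for all $k$. Since $s_k\to0$, this contradicts $u_S\in C^1(\overline\Om)$.

\medskip
For the remaining parts we make two observations. First,
\begin{equation}\label{2K}
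\pp^+_{2K}(M)\le0\quad\Longrightarrow\quad\pp^+_K(M)\le-\tfrac13|M| .
\end{equation}
Indeed, let $P$ and $N$ be the sums of the moduli of the positive and of the negative eigenvalues. Then $2KP\le N$, so $KP-N\le-N/2$ and $|M|\le3N/2$.

Second, let $U\in C^1(\overline\Om)\cap C^2(\Om)$ solve $\pp^+_{2K}U=0$ near $\pa\Om$. Applying (F1) to $U$ minus its tangent planes shows that $d\,|D^2U|\to0$ at $\pa\Om$. By \eqref{bounded},
\[
\sup_x\PP^{|D^2U|}\big(x,\min\{R,d(x)/8\}\big)\to0\qquad\text{as }R\to0 .
\]
In view of \eqref{split},
\begin{equation}\label{reduce}
\sup_{x_0\in\pa\Om}\PP^{|D^2U|}(x_0,R)\to0\quad\Longrightarrow\quad|D^2U|\in\KK_K .
\end{equation}

\medskip
\emph{Proof of (ii).} If $\Om$ is $K$-admissible, the solutions belong to $C^1(\overline\Om)$ by Theorem \ref{thmA}. They are positive and satisfy $\pp^-u\le0$, so $\pa_\nu u>0$ by Lemma \ref{hopf}.

Conversely, fix $K$. Let $h$ and $\rho$ vanish on $\pa\Om$ and solve $\pp^-_Kh=-\phi$ and $\pp^+_{2K}\rho=-\phi$. By assumption both are in $C^1(\overline\Om)$ and have positive normal derivative. The functions $h/|Dh(x_0)|$ show that $\Om$ has barriers. By \eqref{2K}, $\pp_K^+\rho\le-\frac13|D^2\rho|$. Lemma \ref{blow} and \eqref{reduce} give $|D^2\rho|\in\KK_K$.

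\medskip
\emph{Proof of (iii).} One direction is Theorem \ref{thmA}. For the other, fix $K$. Let $U,V\in C^1(\overline\Om)$ solve $\pp^+_{2K}U=0$ and $\pp^-_KV=0$ with boundary values $g$. Then $U-V$ vanishes on $\pa\Om$, and by \eqref{2K},
\[
\pp^+_K(U-V)\le\pp^+_KU-\pp^-_KV\le-\tfrac13|D^2U| .
\]
Lemma \ref{blow} and \eqref{reduce} give $|D^2U|\in\KK_K$. So $U$ is the required extension of $g$. \qed

\subsection{Proof of Corollary \ref{cor}}
(i) Extend $f$ by zero. By the maximum principle of \cite{E}, there is $q=q(n,K)<n$ such that
\[
a^f(x,r)\le Cr\Big(\fint_{B_r(x)}|f|^q\Big)^{1/q}.
\]
Hence $\PP^f\le C\tilde{\mathbf I}^f_q$. For $f\in L(n,1)$ the right side tends to $0$ uniformly in $x$ as $R\to0$; see \cite{DKM}.

(ii) Let $\omega$ be a concave Dini modulus. Enlarging it, we may assume that it dominates the moduli of $\nu$ and of the tangential gradient of $g$. Apply Whitney's extension theorem \cite[Chapter VI]{St2} to the jet $(0,\nu)$ and to the jet of $g$. We obtain $\rho,g\in C^1(\overline\Om)\cap C^2(\Om)$ with
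\[
|D^2\rho|+|D^2g|\le C\omega(d)/d,
\]
and with $\rho\approx d$ and $|D\rho|\ge1/2$ near $\pa\Om$. It therefore suffices to show that $f=\omega(d)/d$ satisfies $a^f(x,r)\le C\omega(r)$ for small $r$.

If $r<d(x)/2$, this follows from \eqref{bounded}, since $\omega(t)/t$ decreases. Otherwise $0<\rho\le T:=Cr$ in $\Om_r(x)$. Define
\[
\Psi(t)=\int_0^t\int_s^T\frac{\omega(\tau)}\tau\,d\tau\,ds,\qquad\text{so that}\qquad0\le\Psi\le T\omega(T)\ \text{ on }[0,T].
\]
The derivative $\Psi'$ is uniformly small when $r$ is small. Therefore
\[
\pp^+(\Psi(\rho))\le-|D\rho|^2\frac{\omega(\rho)}\rho+K\Psi'(\rho)|D^2\rho|\le-c\,\frac{\omega(d)}d ,
\]
and \eqref{minimal} gives $a^f(x,r)\le C\omega(r)$.

(iii) Let $\Psi$ solve $\Psi''=-\min\{\varphi,k\}$ on $I=(x_1-r,x_1+r)$ and vanish at the endpoints. Then $\pp^+(\Psi(y_1))=\Psi''$ and $0\le\Psi\le r\int_I\varphi$. By comparison, $a^f(x,r)\le C\int_I\varphi$. Integrating against $dr/r$ gives the claim. \qed

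\begin{thebibliography}{99}

\bibitem{AB} K. Adimurthi and A. Banerjee, \emph{Borderline regularity for fully nonlinear equations in Dini domains}, arXiv:1806.07652.

\bibitem{AN} D. E. Apushkinskaya and A. I. Nazarov, \emph{A counterexample to the Hopf--Oleinik lemma (elliptic case)}, Anal. PDE 9 (2016).

\bibitem{Ba} P. Bauman, \emph{Positive solutions of elliptic equations in nondivergence form and their adjoints}, Ark. Mat. 22 (1984).

\bibitem{C} L. A. Caffarelli, \emph{Interior a priori estimates for solutions of fully nonlinear equations}, Ann. of Math. 130 (1989).

\bibitem{CC} L. A. Caffarelli and X. Cabr\'e, \emph{Fully nonlinear elliptic equations}, Amer. Math. Soc., 1995.

\bibitem{CCKS} L. A. Caffarelli, M. G. Crandall, M. Kocan and A. \'Swi\k{e}ch, \emph{On viscosity solutions of fully nonlinear equations with measurable ingredients}, Comm. Pure Appl. Math. 49 (1996).

\bibitem{CM} A. Cianchi and V. Maz'ya, \emph{Global Lipschitz regularity for a class of quasilinear elliptic equations}, Comm. Partial Differential Equations 36 (2011).

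\bibitem{DKM} P. Daskalopoulos, T. Kuusi and G. Mingione, \emph{Borderline estimates for fully nonlinear elliptic equations}, Comm. Partial Differential Equations 39 (2014).

\bibitem{DK} H. Dong and S. Kim, \emph{On $C^1$, $C^2$, and weak type-$(1,1)$ estimates for linear elliptic operators}, Comm. Partial Differential Equations 42 (2017).

\bibitem{E} L. Escauriaza, \emph{$W^{2,n}$ a priori estimates for solutions to fully nonlinear equations}, Indiana Univ. Math. J. 42 (1993).

\bibitem{KiM} T. Kilpel\"ainen and J. Mal\'y, \emph{The Wiener test and potential estimates for quasilinear elliptic equations}, Acta Math. 172 (1994).

\bibitem{Ko} S. Koike, \emph{Perron's method for $L^p$-viscosity solutions}, Saitama Math. J. 23 (2005).

\bibitem{KM} T. Kuusi and G. Mingione, \emph{Linear potentials in nonlinear potential theory}, Arch. Ration. Mech. Anal. 207 (2013).

\bibitem{L} G. M. Lieberman, \emph{Regularized distance and its applications}, Pacific J. Math. 117 (1985).

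\bibitem{LMZ} H. Liu, S. Ma and S. Zang, \emph{Gradient potential estimates for $k$-Hessian equations}, arXiv:2611.08184.

\bibitem{MW} F. Ma and L. Wang, \emph{Boundary first order derivative estimates for fully nonlinear elliptic equations}, J. Differential Equations 252 (2012).

\bibitem{N} A. I. Nazarov, \emph{A centennial of the Zaremba--Hopf--Oleinik lemma}, SIAM J. Math. Anal. 44 (2012).

\bibitem{SS} L. Silvestre and B. Sirakov, \emph{Boundary regularity for viscosity solutions of fully nonlinear elliptic equations}, Comm. Partial Differential Equations 39 (2014).

\bibitem{St} E. M. Stein, \emph{Editor's note: the differentiability of functions in $\mathbb R^n$}, Ann. of Math. 113 (1981).

\bibitem{St2} E. M. Stein, \emph{Singular integrals and differentiability properties of functions}, Princeton Univ. Press, 1970.

\bibitem{Sw} A. \'Swi\k{e}ch, \emph{$W^{1,p}$-interior estimates for solutions of fully nonlinear, uniformly elliptic equations}, Adv. Differential Equations 2 (1997).

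\bibitem{ZMZ} Y. Zhang, L. Ma and Z. Zhang, \emph{Potential estimates and improved Sobolev regularity for nonlocal fully nonlinear elliptic equations}, arXiv:2610.31082.

\end{thebibliography}

\end{document}
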